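\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\cl}{\mathsf{class}}
\newcommand{\fp}{\mathsf{fp}}
\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{\boldmath #1}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rmk}{Remark}

\title{Iceberg Hashing by Rows and Columns: A Simpler Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Iceberg hashing, due to Bender, Conway, Farach-Colton, Kuszmaul, and Tagliavini, is a resizable hash table with constant-time operations, load factor $1-O(\log\log n/\log n)$, $1+o(1)$ expected cache misses per operation, referential stability, and subpolynomial failure probability. We give a simpler construction and proof of these guarantees.

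Waterfall addressing is replaced by a small directory, which turns a resize into a scan on a fixed schedule. The probabilistic analysis is replaced by one lemma, proved by counting tuples and applying Markov's inequality. This lemma covers every kind of overflow, during resizes as well as between them. It also works under limited independence and for random permutations, which yields the explicit and succinct versions of the table.
\end{abstract}

\section{Introduction}

Over the long history of hashing, the properties that one wants from a hash table have mostly been obtained one or two at a time. There are tables with worst-case constant time \cite{DM}, with load factor close to one \cite{ANS}, with space that follows the current size \cite{RR,LYY}, with about one cache miss per operation \cite{JP}, and with subpolynomial failure probability \cite{GHMT}.

Bender, Conway, Farach-Colton, Kuszmaul, and Tagliavini \cite{iceberg} showed that a single table can have all of these properties and be stable too. Their table keeps most records in a \defn{front yard} of bins with average load $h=O(\log^2 n/\log\log n)$, and sends the rest to an auxiliary dictionary, the \defn{backyard}. Their main theorem (Theorems 7 and 8 of \cite{iceberg}, in the arXiv numbering) gives the following.

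\medskip\noindent\textbf{Time:}
\begin{itemize}[noitemsep,nolistsep]
\item Operations take $O(1)$ time with high probability.
\item With cache lines just large enough for a bin, they incur $1+O(1/\sqrt h)$ expected cache misses.
\end{itemize}
\medskip\noindent\textbf{Space:}
\begin{itemize}[noitemsep,nolistsep]
\item The table uses $(1+O(\sqrt{\log h/h}))\,n$ words, where $n$ is the current number of records.
\end{itemize}
\medskip\noindent\textbf{Functionality:}
\begin{itemize}[noitemsep,nolistsep]
\item Records move only during resizes. A resize is triggered when $n$ has changed by $\Theta(n/\sqrt h)$, and it lasts for $O(n/\sqrt h)$ operations.
\item With fully random hashing, the failure probability is $O(p+2^{-n/\polylog n})$, where $p$ is that of the backyard dictionary.
\end{itemize}

\paragraph{This paper.}
We prove the same guarantees (Theorem~\ref{thm:main}) for a simpler table. We keep the bins, fingerprints, and overflow counters of \cite{iceberg}, but use none of its lemmas. Apart from the backyard dictionary, which is a hypothesis of the theorem here as it is there, the only tool that the main proof takes from elsewhere is constant-time search in a packed word.

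\subsection{Where the proof becomes simpler}

\paragraph{One lemma for all overflows.}
Deletions and reinsertions make the overflows of different keys depend on one another. In \cite{iceberg} this is handled by the Iceberg Lemma, whose proof uses a truncation and a two-phase analysis around McDiarmid's inequality. Fingerprint collisions, explicit hash functions, and quotienting each need a further argument. We observe that every overflow is certified by a few keys that hash to the same place. Certificates in different places use different keys, so the expected number of $k$-tuples of them is easy to bound. This gives all the tail bounds that we need.

\paragraph{A directory in place of waterfall addressing.}
To grow in small steps, \cite{iceberg} develops a recursive addressing scheme, makes it constant-time by truncation and word-parallel algorithms, and adds linked lists to every bin to find the records that must move. We instead hash keys into $\poly h$ \emph{classes}, and keep a cached directory saying which subtable holds each class. A bin has one routing word per class that it serves. The records that must move are therefore already listed, in the routing words of the classes that move.

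\paragraph{Resizing without a time freeze.}
The resizes of \cite{iceberg} use demand counters and reserved slots to imitate an instantaneous resize. Ours need neither. The keys that are present at \emph{any} time during a resize number only $(1+O(1/\sqrt h))n$. The analysis can afford to treat them as all present together, which makes the order of the moves irrelevant.

\subsection{Paper Outline}
Section~\ref{sec:lemma} proves the counting lemma. Sections~\ref{sec:table} and~\ref{sec:resize} describe the table, and Section~\ref{sec:analysis} proves the main theorem. Sections~\ref{sec:random} and~\ref{sec:quotient} derive the other variants from \cite{iceberg}: explicit hash functions, failure probability $2^{-n^{1-\eps}}$, and succinctness. Section~\ref{sec:related} discusses related work.

\section{An Iceberg Lemma by Counting Tuples}\label{sec:lemma}

We start from an inequality in the style of Schmidt, Siegel, and Srinivasan \cite{SSS}. Let $X$ be a sum of $r$-wise independent indicators, with mean at most $\mu$. The product $X(X-1)\cdots(X-r+1)$ counts ordered $r$-tuples of distinct indicators that are all $1$, so its mean is at most $\mu^r$. By Markov's inequality, for $a\ge r$,
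\begin{equation}\label{eq:tail}
\Pr[X\ge a]\le\Bigl(\frac{\mu}{a-r+1}\Bigr)^r .
\end{equation}

\paragraph{Exposed keys.}
Let $H$ hash each key uniformly into a finite set $V$, which is partitioned into $R$ \defn{rows} of equal size. The row of a key is the row of its hash value. Let $N\ge R$, let $\mu>0$, and let $a\ge1$ be an integer. Fix, independently of $H$,
\begin{itemize}[noitemsep]
\item a set $A$ of at most $N$ keys and, for each $x\in A$, a set $S_x$ of at most $N$ keys;
\item for each $v\in V$, a subset $Z(v)$ of the row of $v$, with $|Z(v)|/|V|\le\mu/N$.
\end{itemize}
A key $x\in A$ is \defn{exposed} if at least $a$ keys $y\in S_x\setminus\{x\}$ have $H(y)\in Z(H(x))$. One should think of $S_x$ as the keys present when $x$ arrived, and of $Z(v)$ as the hash values that compete with $v$ for space. The sets $S_x$ may overlap in any way.

\begin{lem}\label{lem:count}
Let $r,k$ be integers and $\delta$ a real number with
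\[
1\le r\le a,\qquad \Bigl(\frac{\mu}{a-r+1}\Bigr)^r\le\delta\le\frac12,\qquad 2\le k\le\delta^2R,
\]
and let $H$ be $(r+1)k$-wise independent.
\begin{enumerate}[label=(\alph*),noitemsep]
\item Any fixed row, and likewise the row of any fixed key $z$, contains an exposed key with probability at most $(N/R+r+1)\delta$.
\item The probability that more than $8\delta N$ keys are exposed is at most $2\cdot3^{-k}$.
\end{enumerate}
\end{lem}

\begin{proof}
A \emph{candidate} is a tuple $(x,y_1,\dots,y_r)$ of distinct keys with $x\in A$ and all $y_i\in S_x$. It is a \emph{witness} if $H(y_i)\in Z(H(x))$ for all $i$. There are at most $N^{r+1}$ candidates, and each is a witness with probability at most $(\mu/N)^r$, even given $H(x)$. All keys of a witness lie in one row. An exposed key is the first entry of at least $W=(a-r+1)^r$ witnesses, and $\mu^r\le\delta W$.

(a) The expected number of witnesses in a fixed row is at most $N\mu^r/R$. The same bound holds for the witnesses that lie in the row of $z$ and do not contain $z$. At most $(r+1)N^r$ candidates contain $z$, and they contribute at most $(r+1)\mu^r$ witnesses in expectation. Now apply Markov's inequality with threshold $W$.

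(b) Call $H$ \emph{crowded} if some $k$ rows together contain more than $4\delta N$ keys of $A$. Since $2k\le\delta N$, inequality \eqref{eq:tail} with exponent $2k$ and a union bound give
\[
\Pr[\text{crowded}]\le\binom Rk\Bigl(\frac{Nk/R}{3\delta N}\Bigr)^{2k}\le\Bigl(\frac{ek}{9\delta^2R}\Bigr)^k\le3^{-k}.
\]
Let $Q$ be the number of sequences of $k$ pairwise disjoint witnesses. Any $k$ disjoint candidates are witnesses independently, so $\mathbb E[Q]\le(N\mu^r)^k$.

Suppose that $H$ is not crowded and that more than $8\delta N$ keys are exposed. Choose $k$ exposed keys one after another, each from a new row. There are at least $4\delta N$ choices each time. Then choose a witness for each of them. Witnesses in different rows are disjoint, so $Q\ge(4\delta NW)^k\ge(4N\mu^r)^k$. By Markov's inequality this has probability at most $4^{-k}$.
\end{proof}

The Iceberg Lemma of \cite{iceberg} is the case in which rows are bins, $Z(v)=\{v\}$, $\mu=h$, and both $r$ and $a-h$ are of order $\sqrt{h\log h}$.

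\section{The Basic Table}\label{sec:table}

\paragraph{The model.}
As in \cite{iceberg}, we use a word RAM with $w\ge\log n$ bits per word, a record occupies one word, and memory can be allocated (uninitialized) and freed in constant time. The sequence of operations is fixed in advance and may have any length. The table starts empty. It will always answer correctly, and its performance is analyzed at operations where the current size $n$ satisfies $h=O(\log^2n/\log\log n)$, that is, $h\log h=O(\log^2 n)$.

We are given a dictionary $\calT$ for the backyard, with load factor $1/\poly h$. Precisely, fix an integer constant $c\ge3$, as large as we like. We assume that $\calT$ always answers correctly and that, at any given operation and except with probability $p=p(n)$, it takes $O(1)$ time and stores its $n'$ records in $n'h^{c-2}+O(n/h)$ words. When bounding expected costs, we assume that a failure costs $\poly n$ time and that $p$ is small enough for failures to contribute $O(1/n)$.

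\paragraph{Parameters.}
We assume that $h$ is at least a sufficiently large constant. (A smaller $h$ can be replaced by that constant without changing any asymptotic claim.) Set
\[
s=\lceil h^{1/2}\rceil,\qquad d=\lceil h^{1/4}\rceil,\qquad K=ds^2,\qquad \tau=\lceil\sqrt{2ch\ln h}\,\rceil .
\]
The hash value of a key is $H(x)=(\cl(x),\fp(x),g(x))$. It consists of a \defn{class} in $\{1,\dots,K\}$, a \defn{fingerprint} in $\{1,\dots,h^{c+1}\}$, and a word $g(x)$.

\paragraph{Bins and cells.}
A \defn{bin} has $h+3\tau$ slots for records, a stack of its free slots, a \defn{counter}, and $2ds$ \defn{cells}. A cell has $7d$ entries, each of which is blank or holds a fingerprint and a slot number.

A cell takes $O(d\log h)=o(w)$ bits. Hence an entry with a given fingerprint, or a blank entry, can be found in $O(1)$ time by the word-parallel comparison of Fredman and Willard \cite{FW}. The stack, counter, and cells together take $O(h\log h+w)$ bits. This is $O(\tau)$ words because $\sqrt{h\log h}=O(w)$. So a bin occupies $h+O(\tau)\le2h$ words.

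\paragraph{Subtables, columns, and addresses.}
The front yard consists of \defn{subtables}. Subtable $T_i$ is an array of $b_i=2^{\lfloor i/s\rfloor}$ bins. Its $q$th \defn{column} consists of the $q$th cell of each of its bins. A \defn{directory} is a one-to-one map from classes to columns, stored as an array. If it maps $\cl(x)$ to the $q$th column of $T_i$, then the \defn{address} of $x$ is
\[
\text{cell $q$ of bin $\;g(x)\bmod b_i\;$ of $T_i$.}
\]

\paragraph{Operations.}
To \defn{place} a record $x$, go to its address. The record is \defn{rejected} if the bin has no free slot, if the cell has no blank entry, or if the cell already contains $\fp(x)$. Otherwise $x$ takes a free slot, which is noted with $\fp(x)$ in a blank entry.

A rejected record goes to the backyard. It is stored in a node of a doubly linked list, and $\calT$ maps its key to that node. The record is also \defn{charged} to its bin: the bin's counter is incremented, and the node remembers the bin so that the charge can be undone.

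A query looks for $\fp(x)$ in the cell and compares $x$ with the one record that it may find there. If this fails, it consults $\calT$, but only if the bin's counter is positive. An insertion is a query followed by a placement if the key is absent. A deletion finds the record and undoes its placement. None of these operations moves another record or entry.

\section{Dynamic Resizing with a Directory}\label{sec:resize}

\paragraph{Levels and phases.}
At \defn{level} $\ell$, the front yard consists of the $s$ subtables $T_\ell,\dots,T_{\ell+s-1}$. Let $m_\ell$ be their total number of bins, and let $N_\ell=hm_\ell$. Since $b_{\ell+s}=2b_\ell$,
\[
m_{\ell+1}=m_\ell+b_\ell\qquad\text{and}\qquad sb_\ell\le m_\ell\le2sb_\ell .
\]
The table starts at level $0$, and it switches to level $\ell$ whenever $n$ becomes equal to $N_\ell$. A \defn{phase} is a maximal run of operations that begin at the same level. Every phase but the first starts with a resize, which creates one subtable and discards another.

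Consider a phase at level $\ell$ that was entered from level $\ell\pm1$. Let $j$ be the smaller of the two levels, and put
\[
R=b_j,\qquad N=N_{\ell+1}.
\]
The subtables of the phase are $T_j,\dots,T_{j+s}$, and each has $R$ or $2R$ bins. The \defn{row} of a key is $g(x)\bmod R$, and the row of a bin is its index modulo $R$. Thus \emph{every address of a key lies in that key's row}. Throughout the phase $N_{\ell-1}\le n\le N_{\ell+1}$ (with $N_{-1}=0$), and for $\ell\ge1$ this gives
\begin{equation}\label{eq:sizes}
hsR\le hm_j\le N\le h(m_j+3R)\le3hsR,\qquad (1-3/s)N\le n\le N .
\end{equation}

\subsection{Updating the Directory}

At level $\ell$, the first $\lceil Kb_i/m_\ell\rceil\le2ds$ columns of each of its subtables $T_i$ are \defn{open}. There are at least $K$ open columns, and the directory uses only open ones. The initial directory is arbitrary. When the level changes, each class keeps its column if that column is still open. The remaining classes \defn{move} to open columns that the old directory did not use. There are enough of these, since the only open columns used by the old directory are those of the classes that stay. The update takes $O(K)$ time.

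\begin{lem}\label{lem:dir}
Only $O(ds)$ classes move. In the old and new directories together, each column is used by at most one class, and $T_i$ is used by at most $Kb_i/m_j+1$ classes.
\end{lem}
\begin{proof}
The discarded subtable holds at most $2ds$ classes. When the level falls, no other column closes. When it rises, a surviving subtable $T_i$ loses at most
\[
\frac{Kb_i}{m_j}-\frac{Kb_i}{m_{j+1}}+1=\frac{Kb_i}{m_{j+1}}\cdot\frac{R}{m_j}+1
\]
open columns, and these numbers sum to at most $K/s+s=O(ds)$. No column changes hands, by construction. Finally, both directories use only the first $\lceil Kb_i/m_j\rceil$ columns of $T_i$.
\end{proof}

\subsection{Moving the Records}

In each phase a key has an \defn{old} and a \defn{new} address, which are equal unless its class moves. The resize sweeps through the rows in order. A record is placed at its old address until the sweep enters its row, and at its new address from then on; call this its \defn{current} address. A query uses the cell and the counter at the current address. If the sweep is inside the key's row, the query also checks the cell at the old address.

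We need one subroutine. To \defn{refresh} the backyard, set its list aside and start an empty one. Then perform $E=\lceil N/h^{c-1}\rceil$ steps. Each step takes one record from the list that was set aside, if any is left, removes it from the backyard, and places it again. The last step does this for all records that are still left.

A resize runs the following script.
\begin{enumerate}[noitemsep]
\item Allocate and initialize the new subtable, and compute the new directory. From now until Stage~4, charge each rejected record to the bins of \emph{both} of its addresses.
\item Refresh the backyard.
\item For each row in turn, visit its at most $2(s+1)$ bins. Then go through its cells that lie in the old columns of moving classes. Spend one step on each entry: if it is not blank, remove its record and place it again.
\item Discard the old directory, refresh the backyard, and free the discarded subtable.
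\end{enumerate}

\paragraph{The schedule.}
Let $D$ be the largest power of two that is at most $hb_\ell/4$, so that $D=\Theta(hR)=\Theta(N/s)$. The first $2D$ operations of the phase form its \defn{window}. The phase cannot end inside the window, because the thresholds $N_{\ell\pm1}$ are at distance at least $hb_\ell/2$ from $N_\ell$. Moreover, at most $N_\ell+2D\le N$ distinct keys are ever present during the window.

We draw a \defn{delay} uniformly from $\{0,\dots,D-1\}$ and wait for that many operations. We then spread the steps of the script evenly over the next $D$ operations, each of which first serves the user's request. By Lemma~\ref{lem:dir}, Stage~3 takes $O(s+ds\cdot d)=O(h)$ steps per row. So the script has $O(K+hR+E)=O(D)$ steps, which is $O(1)$ per operation. Blank entries and empty lists use up their steps too, so \emph{the schedule does not depend on $H$}.

\begin{lem}\label{lem:correct}
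All operations answer correctly, and nothing refers to a subtable once it is freed.
\end{lem}
\begin{proof}
A front-yard record is at its current address, except that in the row being swept it may still be at its old one. Indeed, placements use the current address, and the sweep empties the vacated cells of a row before leaving it. So queries find all front-yard records, and the vacated columns are empty after Stage~3.

A backyard record is always charged to the bin of its current address. Current addresses change only during Stage~3, and by then Stage~2 has ensured that every backyard record is charged to both of its addresses. So queries find all backyard records. After the refresh in Stage~4, records are charged to their new addresses only.
\end{proof}

\section{Analysis of the Table}\label{sec:analysis}

\begin{lem}\label{lem:backyard}
Fix the delays, and fix an operation at which there are $n$ keys. Let $H$ be $(\tau+1)k$-wise independent, where $2\le k\le n/h^{2c+2}$.
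\begin{enumerate}[label=(\alph*),noitemsep]
\item With probability $1-O(h^{3/2-c})$, neither the user's request nor the sweep accesses the backyard during the operation.
\item With probability $1-O(2^{-k})$, the backyard holds at most $n/h^{c-1}$ records throughout the operation.
\end{enumerate}
\end{lem}

\begin{proof}
Since $n$ exceeds any fixed polynomial in $h$, the present phase and the previous one both have level at least $1$ and began with a resize. Every resize refreshes the backyard. Hence each record now in the backyard was last placed, and rejected, in one of these two phases. We treat each of the two phases separately, with its own $N$, $R$, and rows. In both, $n/2\le N\le2n$, and so $R\ge n/h^2$ by \eqref{eq:sizes}.

\emph{The sets.} Let $A$ be the set of keys present during our operation or, for the previous phase, at the end of that phase. If the latest insertion of $x\in A$ up to that time came after the phase's window, let $S_x$ be the set of keys present at that insertion. Otherwise let $S_x$ be the set of all keys that are ever present during the window. These sets have size at most $N$ and do not depend on $H$. After the window, only insertions cause placements. So if a backyard record $x$ was last placed in this phase, then $x\in A$, and $S_x$ contains every key that was present at that placement.

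\emph{The three reasons for rejection.} Fix one of the phase's two directories, and let $\alpha(v)$ be the address that it gives to the hash value $v$. Below, ``an address'' means the old or the new one. Every front-yard record is at one of its addresses. So if $x$ was rejected at $\alpha(H(x))$, then $x$ is exposed according to one of the following three lines.
\begin{center}
\begin{tabular}{|l|l|c|c|c|}
\hline
Reason & $Z(v)$ is the set of hash values with & $a$ & $\mu$ & $r$\\ \hline
full bin & an address in the bin of $\alpha(v)$ & $h+3\tau$ & $h+\tau$ & $\tau$\\
full cell & an address equal to $\alpha(v)$ & $7d$ & $3d$ & $d$\\
fingerprint & an address equal to $\alpha(v)$, and $v$'s fingerprint & $1$ & $3d/h^{c+1}$ & $1$\\ \hline
\end{tabular}
\end{center}
Each $Z(v)$ lies in the row of $v$. To check the values of $\mu$, use Lemma~\ref{lem:dir} and \eqref{eq:sizes}. A cell serves one class, so it is an address of at most a $1/(KR)$ fraction of the hash values, and $N/(KR)\le3h/(ds)\le3d$. This verifies the last two lines. A bin of $T_i$ serves at most $Kb_i/m_j+1$ classes, so for the first line
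\[
N\cdot\frac{Kb_i/m_j+1}{Kb_i}\le\frac N{m_j}+\frac N{KR}\le h+3s+3d\le h+\tau .
\]
In the three cases, $(\mu/(a-r+1))^r$ is at most
\[
\Bigl(1-\frac{\tau}{h+2\tau}\Bigr)^{\tau}\le e^{-\tau^2/(2h)},\qquad 2^{-d},\qquad\text{and}\qquad 3d/h^{c+1},
\]
respectively. All three are at most $\delta=h^{-c}$, and $k\le\delta^2R$. So Lemma~\ref{lem:count} applies.

\emph{Conclusion.} We apply Lemma~\ref{lem:count} twelve times: for two phases, two directories, and three reasons. With probability $1-O(2^{-k})$, at most $12\cdot8\delta\cdot2n\le n/h^{c-1}$ keys are exposed in total. This proves (b).

A request on a key $z$ accesses the backyard only if $z$ is rejected, or if some backyard record is charged to the bin of $z$. In either case the row of $z$, in one of the two phases, contains an exposed key. The sweep accesses the backyard only on a rejection, and then one of the $O(1)$ rows scheduled for this operation contains an exposed key. Each of these events has probability $O((N/R+\tau+1)\delta)=O(h^{3/2-c})$. This proves (a).
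\end{proof}

We can now prove the main theorem. Here $C$ denotes a sufficiently large constant.

\begin{thm}\label{thm:main}
Consider an operation at which the number $n$ of records satisfies $h=O(\log^2n/\log\log n)$. Let $H$ be $(\tau+1)k$-wise independent, where $C\log n\le k\le n/h^{2c+3}$.
\begin{itemize}
\item \textbf{Time Efficiency.} The operation takes $O(1)$ time with probability $1-O(p+2^{-k})$.
\item \textbf{Cache Efficiency.} Let cache lines have $B$ words, where $2h\le B\le h^c$, and let the cache have $M\ge C\sqrt h\,B$ words besides the description of $H$. Assume that memory is aligned: subtables start at line boundaries, and no bin straddles two lines. Then the operation incurs $1+O(1/\sqrt B)$ cache misses in expectation.
\item \textbf{Space Efficiency.} With probability $1-O(p+2^{-k})$, the table occupies $(1+O(\sqrt{\log h/h}))\,n$ words.
\item \textbf{Stability.} Records move only in the $O(n/s)$ operations after a resize is triggered. Between consecutive triggers, $n$ changes by $\Theta(n/s)$.
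\end{itemize}
In particular, a fully random $H$ gives failure probability $O(p+2^{-n/\polylog n})$, and $h=\Theta(\log^2n/\log\log n)$ gives load factor $1-O(\log\log n/\log n)$.
\end{thm}

\begin{proof}
The calls made to $\calT$ are determined by the user's requests, $H$, and the delays. They are therefore independent of $\calT$'s own random bits, and its guarantees apply.

\emph{Stability.} Only the script moves records, and it runs inside the window. Consecutive triggers occur at consecutive thresholds $N_\ell$.

\emph{Space.} There are at most $m_j+2R=(1+O(1/s))n/h$ bins by \eqref{eq:sizes}, each of $h+O(\tau)$ words. The directories take $O(K)$ words. By Lemma~\ref{lem:backyard}(b), the backyard takes $O(n/h)$ words with the stated probability.

\emph{Time.} The operation consists of a request and $O(1)$ steps. Each of these takes $O(1)$ time and $O(1)$ calls to $\calT$, with one exception: the last step of a refresh that began with more than $E$ records. By Lemma~\ref{lem:backyard}(b), applied to the operation at which that refresh began, the exception has probability $O(2^{-k})$.

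\emph{Cache misses.} The exception just described costs at most $n$ placements. So it contributes $O(1/n)$ to the expectation, as do failures of $\calT$. We keep the directories in cache. The request then costs one miss, for its bin. It costs $O(1)$ more if it accesses the backyard, or if its key is in the row being swept. The latter has probability at most $1/R$, because the schedule is independent of $H$.

It remains to count the misses of the script. The sweep reads at most $2(s+1)$ runs of $R$ consecutive bins, each from left to right, and we keep the current line of every run in cache. A record moves within its row, so moving it costs no miss unless it is rejected. Apart from such rejections, misses occur only in
\begin{itemize}[noitemsep]
\item the $O(N/B+s)$ steps in which the initialization or the sweep advances to a new line;
\item the $2E$ refresh steps, and $O(1)$ steps that allocate or free a subtable.
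\end{itemize}
The positions of these steps in the script do not depend on the delay. Thus each of them falls on our operation with probability at most $1/D=O(s/N)$. Adding the backyard accesses from Lemma~\ref{lem:backyard}(a), the expected number of misses is
\[
1+O\Bigl(\frac sB+h^{3/2-c}+\frac{\poly h}{n}\Bigr)=1+O\Bigl(\frac1{\sqrt B}\Bigr),
\]
where we used $2h\le B\le h^c$ and $c\ge3$.
\end{proof}

\begin{rmk}
The statement in \cite{iceberg} says only $B\ge2h$, but an upper limit on $B$ is implicit there. That table visits its backyard with probability $1/\poly h$ however large $B$ is, and the bound proved in its Appendix~B is $1+O(1/\sqrt h)$. Theorem~\ref{thm:main} gives $1+O(1/\sqrt B)$ for $B$ up to any fixed power of $h$, and its proof gives $1+O(1/\sqrt h)$ for all $B\ge2h$. It also needs less cache than the $\Theta(h^{3/2}B+\sqrt h\log n)$ words of \cite{iceberg}.
\end{rmk}

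\section{Explicit Hash Functions and Subpolynomial Failure Probabilities}\label{sec:random}

\paragraph{Explicit hash functions.}
Taking $k=\Theta(\log n)$ shows that $O(\log^2n)$-wise independence suffices for high-probability guarantees. We can therefore use a theorem of Siegel \cite{Siegel} directly. It says that for a domain and range of size $\poly\bar n$, and any constant $\gamma$, there is a constant $\alpha>0$ and a randomized construction of a family that is $\bar n^{\alpha}$-wise independent with probability $1-\bar n^{-\gamma}$. Its functions take $O(\bar n^{1/4})$ words and are evaluated in constant time.

Thus Theorem~\ref{thm:main} holds with high probability for an explicit $H$ whenever $\sqrt{\bar n}\le n\le\bar n$, which includes the size range of Theorem~11 of \cite{iceberg}. Only $\log\bar n$ bits of $g$ are needed. Longer keys are first hashed pairwise independently into a domain of size $\poly\bar n$. With high probability this is injective on the $O(n^2)$ keys that appear in Lemma~\ref{lem:backyard}.

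\paragraph{A very reliable backyard.}
The following backyard is the one designed in \cite{iceberg}. Its analysis is another instance of Lemma~\ref{lem:count}.

\begin{cor}
Let $w=\Theta(\log n)$, and let $\eps\in(0,1)$ be a constant. With fully random hash functions, Theorem~\ref{thm:main} holds with failure probability $O(2^{-n^{1-\eps}})$.
\end{cor}
\begin{proof}
By deamortized global rebuilding \cite{Overmars}, it suffices to construct $\calT$ for a fixed capacity $N=\Theta(n'+n/h)$ in $O(N)$ words. Put $r=\lceil\log N\rceil$ and $\delta=N^{-\eps/3}$. Hash the keys into $R=\lceil N/r\rceil$ buckets of capacity $3r$. Each bucket is a dynamic fusion tree \cite{PT}, which stores $w^{O(1)}$ keys in linear space with deterministic constant-time operations. A key that finds its bucket full goes into a trie of fan-out $\Theta(1/\delta)$ and constant depth.

Apply Lemma~\ref{lem:count} with the buckets as rows, $Z(v)=\{v\}$, $\mu=r$, $a=3r$, and $k=\lfloor\delta^2R\rfloor\ge n^{1-\eps}$. Here $A$ is the current set of keys, and $S_x$ is the set present when $x$ was inserted. Except with probability $2\cdot3^{-k}$, the trie holds at most $8\delta N$ keys. Its nodes then fit in a pool of $O(N)$ words that is cleared in advance, and every operation takes constant time. If the pool runs out, extra nodes are allocated and freed on demand.
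\end{proof}

\section{A Succinct Version}\label{sec:quotient}

We finish with the quotiented table (Theorem~10 of \cite{iceberg}). Let the keys come from a universe $U$ of size $\poly n$, which we round up to a power of two, and let $w=\Theta(\log n)$ and $h=\Theta(\log^2n/\log\log n)$. Let $g$ be a \emph{permutation} of $U$, and treat $g(x)$ as the key, computing the class and fingerprint from it with a separate hash function. The index of a bin of $T_i$ determines $g(x)\bmod b_i$, so a slot needs to store only $\lfloor g(x)/b_i\rfloor$.

\begin{cor}
With $v$-bit values, $v=O(\log n)$, the quotiented table uses
\[
\log\binom{|U|}n+nv+O(n\log\log n)
\]
bits with high probability, and it keeps the time, cache, and stability guarantees of Theorem~\ref{thm:main}. This holds for a uniformly random permutation $g$. For some constant $\eps>0$, it also holds with high probability for explicit hash functions whenever $\bar n^{1-\eps}\le n\le\bar n$.
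\end{cor}

\begin{proof}
\emph{Space.} There are $(1+O(\log\log n/\log n))n$ slots, each of $\log(|U|/n)+v+O(\log h)$ bits. The metadata takes $O(\log h)$ bits per key, and the backyard takes $O(n/h)$ words. Since $n\log(|U|/n)\le\log\binom{|U|}{n}$, the bound follows once we have Lemma~\ref{lem:backyard}.

\emph{A random permutation.} The proof of Lemma~\ref{lem:count} uses only upper bounds on the probabilities of events that involve $q\le(\tau+1)k$ keys. Replacing a random function by a random permutation multiplies such a probability by at most $(1-q/|U|)^{-q}\le e^{2q^2/|U|}$. For $k\le n/h^{2c+2}$ this is at most $(3/2)^k$, and in part (a), where $q\le\tau+2$, it is at most $2$. So Lemma~\ref{lem:backyard} still holds.

\emph{An explicit permutation.} We use the construction of Arbitman, Naor, and Segev \cite{ANS}. Write $x=(y,z)$, where the low-order part $z$ takes $J=\Theta(\bar n^{1-2\eps})$ values, and set
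\[
g(y,z)=(\sigma(y),\,z\oplus f(y)).
\]
The function $f$, like the function giving classes and fingerprints, comes from Siegel's family. The permutation $\sigma$ takes constant time and $O(\bar n^{1/4})$ words, and its values on any $\bar n^{\alpha}$ points are within statistical distance $\bar n^{-\gamma}$ of those of a random permutation. Here $\gamma$ is any constant, and $\alpha>0$ is a small enough constant. If the domain of $\sigma$ has at most $\bar n^{1/4}$ points, we store a random permutation. Otherwise we compose $O(1)$ Feistel permutations built from Siegel's functions \cite{NR,KNR,ANS}. Take $\eps=\alpha/5$.

Call $z\oplus f(y)$ the \defn{shard} of $x$. Since $J$ divides $R$, every row lies in one shard. Keys in the same shard have distinct $y$. So the number of keys that a fixed set of size at most $N$ puts in a given shard is a sum of indicators, one for each $y$, with mean at most $N/J=\Omega(\bar n^{\eps})$. By \eqref{eq:tail} with $r=\Theta(h\log n)$, this number is at most $N'=\lceil(1+1/h)N/J\rceil$ with high probability. Fix an $f$ for which this holds for all shards and all the sets $A$ and $S_x$ of Lemma~\ref{lem:backyard}.

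Within a shard, only $O(N'^2)=O(\bar n^{4\eps})$ keys are relevant, so we may take $\sigma$ to be uniformly random at a cost of $\bar n^{-\gamma}$ in probability. Apply the permutation version of Lemma~\ref{lem:count} in each shard, with $N'$ and $R/J$ in place of $N$ and $R$, and with $k=\Theta(\log n)$. Each $\mu$ grows by a factor of at most $1+2/h$, so $\delta$ grows by a factor of at most $(1+2/h)^\tau\le2$. Summing over the shards gives Lemma~\ref{lem:backyard}.
\end{proof}

The explicit functions here are tied to a range of sizes, as are those of \cite{iceberg}. That paper passes from one range to the next by rebuilding the table, a step that we do not revisit.

\section{Related Work}\label{sec:related}

The guarantees proved here are those of \cite{iceberg}, and so are the unmanaged backyard, the notion of exposure, the use of several fingerprint tables per bin, and the overflow counters. That paper also sketches a short proof of a weaker Iceberg Lemma, with only polynomially small failure probability, by splitting the bins into groups. Splitting of this kind, and quotienting with limited independence, appear earlier in \cite{DMPP,ANS}. Counting tuples to obtain tail bounds is the method of \cite{SSS}.

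The closest earlier simplification is by Bender, Farach-Colton, Kuszmaul, and Kuszmaul \cite{simple}. They give a simple resizable table with constant-time operations and $O(\log\log n)$ extra bits per key. To our knowledge it does not achieve $1+o(1)$ cache misses or subpolynomial failure probability. The table of \cite{tradeoff} wastes fewer bits, but it moves records during ordinary updates.

Growing a table by doubling one subtable at a time is the idea behind DySECT, by Maier and Sanders \cite{MS}, who even out the load by cuckoo displacement. We even it out with a directory, a device familiar from extendible hashing \cite{FNPS} and from the fixed partitions of Dynamo \cite{Dynamo}. A pointer that separates old addresses from new ones goes back to linear hashing \cite{Litwin}, whose refinement by Larson \cite{Larson} is the starting point of waterfall addressing. Round-hashing \cite{GV} also computes addresses in constant time, but it rescans $\Theta(s)$ bins for each bin that it adds. In our table the directory's classes also index the routing words, and this is what allows a resize to run on a fixed schedule in constant time per operation.

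\end{document}
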